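# STAR-DECAGON MAXIMIZATION, CONNECTEDNESS, AND RANDOM TILINGS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henley found a phase-separated packing of Penrose rhombi that contains more star-decagon clusters than the random supertiling believed to be optimal among connected tilings. We prove that his packing is optimal among packings, and that connected tilings with zero phason strain fall short of it by a fixed amount. We then solve the connected problem exactly when overlapping clusters pay an energy $J$ in an interval $J_0<J<1/5$. The ground states form a random supertiling ensemble, although phase separation still has lower energy. The proof combines a counting identity with a degree argument in perpendicular space. The exact optimum at $J=0$ remains open.

## 1 Introduction

One explanation of quasicrystal order is that the structure holds as many copies as possible of a low-energy cluster. Jeong and Steinhardt (JS) [1] simulated this rule on rhombus tilings, and for several clusters they obtained random tilings of supertiles. They later proved optimality for a covering cluster that forces the Penrose tiling [2,3]. The random cases, including those studied afterwards [4,5], were identified by simulation.

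Henley [6] exposed the difficulty using the star-decagon (SD), which consists of five fat rhombi around a vertex and five thin rhombi in the notches. Put $\tau=(1+\sqrt5)/2$. Placing an SD at each vertex of a hexagon-boat-star tiling of edge $\tau^2$ gives
$$\nu=\tau^{-3}/\sqrt5=0.10557\ldots$$
clusters per tile. Sorting the same rhombi into a crystal of hexagons and a crystal of fat tiles gives
$$\nu_{\rm ps}=2/(7\tau^2)=0.10913\ldots$$
He concluded that the optimization is nonlocal. This conclusion assumes that connected tilings cannot reach $\nu_{\rm ps}$, which to our knowledge has not been proved.

Below, a *tiling* is an edge-to-edge tiling of the plane by unit rhombi. Its vertices may be taken in $\mathbb Z[\zeta]$, where $\zeta=e^{2\pi i/5}$. The perpendicular coordinate $w$ is the conjugation $\zeta\mapsto\zeta^2$, extended affinely over each tile. The tiling has *phason strain* $E$ if $w(z)=Ez+o(|z|)$ with $E$ real-linear.

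We count the following objects in a disc of radius $R$:

- $f$ fat tiles, $t$ thin tiles and $N$ SDs;
- $t_k$ thin tiles belonging to exactly $k$ SDs (those with $k=0$ are *uncovered*);
- $V$ *four-fat vertices*, surrounded by exactly four fat tiles.

For tilings, all relations between counts or areas hold up to $o(R^2)$. Frequencies are per tile.

**Theorem.** *There is a constant $\lambda>0$ such that every tiling with $\|E\|\le1/4$ satisfies*
$$V\le\lambda t_0,\qquad 5N\le 3t-f+\lambda t_0. \tag{1}$$

This includes periodic approximants of small strain. Henley's packing violates both inequalities. We shall also establish three statements about the optimum.

**(a)** Among packings with $f/t=\tau$, the greatest SD frequency is $\nu_{\rm ps}$.

**(b)** Among zero-strain tilings, the supremum of the SD frequency is strictly below $\nu_{\rm ps}$. Using one recent analytic result, it is below $0.10902$.

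**(c)** Let $\mathcal H_J=-N+Jt_2$ and $J_0=\lambda/(5+5\lambda)$. For $J_0<J<1/5$, the least energy per tile at zero strain is
$$e_J=-(1-5J)\nu-J\tau^{-2}.$$
A zero-strain tiling attains it exactly when it obeys the following rules, apart from violations of zero frequency:

1. Every thin tile is covered.
2. There is no four-fat vertex.
3. Two SDs that meet along an edge without overlapping both overlap a third SD.

These ground states have SD frequency $\nu$ and include all zero-strain random hexagon-boat-star supertilings. The phase-separated packing has strictly lower energy.

## 2 Counting SD-clusters

### 2.1 Packings

A fat tile in an SD has fat neighbors on the two edges at the center and thin neighbors on the other two. It therefore belongs to only one SD. A thin tile belongs to at most two SDs, one for each obtuse corner. Hence
$$t-t_0=5N-t_2. \tag{2}$$

Link two SD centers when they share a thin tile. A link is a segment of length $\tau^2$, running along a spoke, the short diagonal of the thin tile, and another spoke. Links do not cross.

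Linked SDs have opposite orientations, so a path has steps alternately of the forms $\tau^2\zeta^j$ and $-\tau^2\zeta^k$. All cycles are therefore even. There is no 4-cycle, since $\zeta^a+\zeta^c=\zeta^b+\zeta^d$ implies $\{a,c\}=\{b,d\}$, which forces backtracking. Euler's formula gives $t_2\le3N/2$, so
$$7N\le 2(t-t_0). \tag{3}$$
The argument applies to any finite packing. Henley's packing attains equality asymptotically, which proves (a).

### 2.2 A vertex identity

Measure angles in units of $36^\circ$. Fat corners are 2 and 3, and thin corners are 1 and 4. Each vertex is then a cyclic word with sum 10. Along the rim of an SD, its own corners read alternately 121 and 4.

Give each pair of adjacent corners the following symmetric weight.

| pair | 11 | 12 | 13 | 14 | 22 | 23 | 24 | 33 | 34 | 44 |
|---|---|---|---|---|---|---|---|---|---|---|
| weight | 6 | 1 | 2 | 3 | 0 | −1 | 0 | −2 | 1 | 0 |

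Let $g(v)$ be the total weight at a vertex $v$. Let $x(v)$ be the number of SDs that read 121 there, and set $q(v)=g(v)-4x(v)$.

An edge with the pair $(i,j)$ at one end has $(5-i,5-j)$ at the other. These two weights add to $6$, $2$ or $-2$ when the edge borders two, one or no thin tiles. Thus $\sum g=4(3t-f)$, while $\sum x=5N$.

We claim that $q=-4$ at four-fat vertices and $q\ge0$ elsewhere. The words without thin corners are 22222, 2233 and 2323, and they have $q=0,-4,-4$.

Cut any other word at its thin corners into runs of fat corners. An empty run contributes 6, 3 or 0 to $g$. A nonempty run, with its two end pairs, contributes the number of its bounding corners equal to 1, subject to two corrections:

- add 2 if the run is a single 3;
- subtract 2 for each 3 that is not at an end of the run.

A run with such an internal 3 has angle at least 7. It then has only one, and both bounding corners are 1, so it contributes zero. Hence $g\ge0$, which settles the case $x=0$.

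If $x\ge1$, every run has angle at most 6, so $g$ is at least twice the number of 1's. This gives $g\ge4x$ except for the words 121213 and 1212121. They have $g=8$, $x\le2$ and $g=12$, $x\le3$ respectively. The claim follows.

Writing $4P$ for the sum of $q$ over vertices that are not four-fat, we obtain
$$5N=3t-f+V-P,\qquad P\ge0. \tag{4}$$
So the first inequality in (1) implies the second.

Direct calculation gives
$$(|\partial w|,|\bar\partial w|)=(1,\tau^{-1})\ \text{on fat tiles},\qquad (1,\tau)\ \text{on thin tiles}. \tag{5}$$
The images of the two tiles thus have signed areas $\sin36^\circ$ and $-\tau\sin36^\circ$. At zero strain, Stokes' theorem makes the total signed area $o(R^2)$. Hence
$$f=\tau t,\qquad 3t-f=5\nu(f+t). \tag{6}$$

## 3 Supertilings covered by the SD-cluster

Call a tiling *covered* if every thin tile is covered. Henley [6] stated a supertile description of these tilings without proof. We prove the version needed here.

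Call a fat tile *free* if it lies in no SD. Consider a vertex at which all thin tiles are covered. If it is interior to an SD, it reads 22222 or 334. If it lies on no SD, it reads 22222 or is four-fat.

Otherwise each SD at the vertex fills a sector 121 or 4, and two sectors can overlap only in a corner 1. The possibilities are:

| SDs at the vertex | remaining free corners |
|---|---|
| one | 222 or 33 |
| two, overlapping (12121) | a lone 3 |
| two, in *contact* along an edge | a lone 2 |
| three (1212121, a *triple point*) | none |

Among all these vertices, $q>0$ occurs only at a contact with a lone 2 where at least one sector is 121. Since 121 and 4 alternate along a rim, $q$ vanishes at both ends of a contact exactly when one end is a triple point. Given rules 1 and 2, rule 3 therefore says that $q=0$ everywhere.

From now on, $C$ denotes absolute constants.

**Lemma 1.** *Every covered tiling is of one of two kinds.*

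- *A **network** has no four-fat vertex and satisfies $|w(z)-w(z')|\le\tau^{-3}|z-z'|+C$.*
- *In a **sea**, each disc of radius $r\ge1$ meets at most $Cr$ thin tiles, and all but $Cr$ of its vertices are four-fat.*

*Proof.* A *gap* is an edge-connected component of free tiles. Call a free tile *tame* if it has no four-fat vertex.

In the list above, a 2 lies next to a 3 only at four-fat vertices. An edge with the pair 23 thus has two four-fat ends. Each corner at a four-fat vertex adjoins such an edge. Consequently a free tile is tame as soon as three of its vertices are not four-fat. In particular, a tile with a lone corner is tame.

Let a free tile $F'$ share an edge with a tame tile. The ends of that edge have the pairs 22 and 33. The second end lies on a rim, and so does the other edge of $F'$ there. Hence $F'$ is tame. Tameness therefore spreads through a whole gap.

In a tame gap, obtuse corners occur alone or in pairs. Acute corners occur alone or in *fans* of three or five. A tile with fan neighbors on both sides has its other two edges on rims, and these meet in a lone 2. An end tile of a three-fan has two opposite edges on rims. Either its fourth edge is also on a rim, or the tile is an end tile of a second three-fan.

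A tame gap is thus a single tile, a five-fan, or a possibly infinite chain of three-fans. In each case an SD borders it along at most four consecutive edges, so that SD touches another SD. Conversely, if an SD touches another, each exposed arc of its rim ends at a lone corner, so its adjacent gaps are tame.

The non-isolated SDs and the tame gaps together are therefore closed under adjacency. They either fill the plane or are absent.

*Suppose they fill the plane.* Join the centers of SDs that overlap or are in contact. The resulting plane graph has one face around each triple point and one around each gap.

We divide the faces into cells based on the contacts. Place a contact edge at $[-1,0]$. Its two SD centers are $-\frac12\pm\frac{i\beta}2$, where $i\beta=\tau^2(\zeta^2-\zeta^3)$. The cell to the right of this base depends on what lies at 0:

| at 0 | cell | height |
|---|---|---|
| a triple point, or a tile of a five-fan | triangle with apex $\tau$ | $\tau^3/2$ |
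| the middle tile of a three-fan | triangle with apex $2\tau$ | $\sqrt5+3/2$ |
| a single-tile gap | rectangle with far corners $\tau+\frac12\pm\frac{i\beta}2$ | $\tau^2$ |
| the last tile of a chain | right triangle, half of that rectangle | $\tau^2$ |

The cell corners are SD centers or centers of five-fans. Along a chain, consecutive triangles share the segment joining the two SDs that flank an end tile. The cells therefore fill the faces edge to edge.

Let $\hat w$ be affine on each cell and equal to $w$ at its corners. Conjugation keeps $i\beta$ imaginary and the heights real, so these directions are the principal axes of $\hat w$. It contracts the base by $\tau^{-3}$. It contracts the three heights by
$$\tau^{-6},\qquad \frac{2\sqrt5-3}{2\sqrt5+3},\qquad\tau^{-4},$$
each of which is smaller than $\tau^{-3}$. Thus $\hat w$ is $\tau^{-3}$-Lipschitz. The cells are bounded, so $|w-\hat w|\le C$, and the tiling is a network.

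*Suppose instead that every SD is isolated.* Give each vertex the index $1-\frac12(\text{number of odd corners})$. Every tile has two odd corners, so the indices in a disc of radius $r$ sum to $O(r)$.

Four-fat vertices and vertices 334 have index 0, and 22222 has index 1. Around an isolated SD the free corners alternate between 222 and 33. Its ten rim vertices thus carry twenty odd corners and have total index 0. The index sum therefore counts the SDs and the free five-fans. There are $O(r)$ of these, so the tiling is a sea. ∎

## 4 The cost of phase separation

### 4.1 A degree estimate

On large scales, $w$ stretches a network by at most $\tau^{-3}<1/4$. By (5), it stretches every direction in a fat tile by at least $\tau^{-2}>3/8$, and preserves orientation there. The next lemma shows that the second behavior requires a proportionate area with neither behavior.

The idea of separating two sets of gradients by a closed curve of linear maps comes from Faraco and Székelyhidi [7]. The conclusion is a transition-layer estimate of the type studied by Ball and James [8]. We give a direct proof.

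**Lemma 2.** *Let $u:\mathbb C\to\mathbb C$ be 6-Lipschitz, with $u(z)=Ez+o(|z|)$ and $\|E\|\le1/4$. Write $a=\partial u$ and $b=\bar\partial u$. Suppose the plane is partitioned into measurable sets $\mathcal S,\mathcal F,\mathcal B$ such that, almost everywhere,*
$$|a|+|b|\le\tfrac14\ \text{on }\mathcal S,\qquad |a|-|b|\ge\tfrac38\ \text{on }\mathcal F.$$
*Then their areas in the disc of radius $R$ satisfy $|\mathcal F|\le K|\mathcal B|+o(R^2)$, with an absolute constant $K$.*

*Proof.* Let $\mathcal A$ be the annulus $9/32\le|\mu|\le11/32$. For $\mu\in\mathcal A$ put $\Phi_\mu(z)=u(z)-\mu z$. Its Jacobian $|a-\mu|^2-|b|^2$ is at least $c=2^{-10}$ outside $\mathcal B$, and at least $-36$ on $\mathcal B$.

The behavior of $u$ at infinity makes $\Phi_\mu$ proper and of degree one. It also shows that $\Phi_\mu(z)=\Phi_\mu(z')$ with $|z|\le R$ implies $|z-z'|=o(R)$, uniformly in $\mu$.

Let $M_\mu$ be the set of points of $\mathcal F$ that share their image with another point. Almost every fiber has $n_-$ points of negative Jacobian and $n_-+1$ of positive Jacobian. If it has more than one point, then $n_-+1\le2n_-$. The area formula therefore gives
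$$c\,|M_\mu|\le72\,|\mathcal B|. \tag{7}$$

Now fix a point $z\in\mathcal F$ at which $u$ is differentiable and $|a|-|b|\ge3/8$. Define
$$D(z')=\frac{u(z')-u(z)}{z'-z}.$$
Whenever $D$ takes a value $\mu\in\mathcal A$, we have $z\in M_\mu$.

As $z'\to z$, the lower limit of $|D|$ is at least $3/8$. At infinity its upper limit is at most $1/4$. Hence $|D(z_0)|=5/16$ at some point $z_0$, and $s=|z_0-z|$ is $o(R)$.

Let $U$ be the disc of radius $\epsilon s$ about $z_0$, with $\epsilon=2^{-10}$. On $U$ the map $D$ is $(24/s)$-Lipschitz, so $D(U)\subset\mathcal A$. Its Jacobian is
$$\frac{|a-D|^2-|b|^2}{|z'-z|^2}.$$
This is at least $c/(4s^2)$ on $U\setminus\mathcal B$ and at least $-144/s^2$ on $U\cap\mathcal B$. There are two cases.

*Case 1: $\mathcal B$ fills more than a fraction $c/2000$ of $U$.* Then it fills a fixed fraction of the disc of radius $2s$ about $z$. By the Vitali covering lemma, the points $z$ of this kind have total area at most $C|\mathcal B|$.

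*Case 2: it fills at most that fraction.* Let $n(\mu)$ be the winding number of the curve $D(\partial U)$ about $\mu$. Integrating the Jacobian gives $\int n\ge c\pi\epsilon^2/8$.

The curve has length at most $48\pi\epsilon$. Also $|n(\mu)|$ is bounded both by the number of crossings of the horizontal line through $\mu$ and by the number for the vertical line. Multiplying these bounds and integrating gives $\int n^2\le(48\pi\epsilon)^2$.

By Cauchy–Schwarz, $n\ne0$ on a set of area at least $\kappa=(c\epsilon/384)^2$. So $z\in M_\mu$ for a set of $\mu$ of area at least $\kappa$. Integrating (7) over $\mathcal A$ shows that these points also have total area at most $C|\mathcal B|$. ∎

### 4.2 Proof of the Theorem

Fix a large radius $r$. There is an $r'$ with the following property: if no uncovered tile lies within $r'$ of $z$, then the patch within $10r$ of $z$ occurs in some covered tiling. Indeed, there are finitely many such patches. One that extends arbitrarily far without uncovered tiles extends to a covered tiling, by a diagonal argument.

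Let $\mathcal U$ be the set of points within $r'$ of an uncovered tile. Then
$$|\mathcal U|\le\pi(r'+2)^2t_0 .$$
By Lemma 1, the remaining points split into network points $\mathcal S$ and sea points $\mathcal W$. For large $r$, a sea point has a four-fat vertex within distance $r$, whereas a network point has none within $9r$. Hence $\mathcal S$ and $\mathcal W$ are at least $8r$ apart.

Let $w_r$ be the average of $w$ over discs of radius $r$, and put
$$u=w+\chi\,(w_r-w),\qquad \chi(z)=\max\{0,\,1-{\rm dist}(z,\mathcal S)/r\}.$$
By (5), $w$ is $\tau^2$-Lipschitz, so $|w_r-w|\le\tau^2r$. Thus $u$ has the same strain as $w$, and Lipschitz constant at most $2\tau^2<6$.

A directional derivative of $w_r$ is the integral, over parallel chords of the disc, of the increments of $w$, divided by $\pi r^2$. Lemma 1 therefore gives $\|\nabla u\|\le\tau^{-3}+C/r\le1/4$ almost everywhere on $\mathcal S$. Near $\mathcal W$ we have $u=w$.

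So Lemma 2 applies, with $\mathcal F$ the part of $\mathcal W$ in fat tiles, and $\mathcal B$ the union of $\mathcal U$ with the part of $\mathcal W$ in thin tiles.

To estimate that thin part, choose a maximal $r$-separated subset of $\mathcal W$. The discs of radius $r$ about its points cover $\mathcal W$, and each contains thin area at most $Cr$. The discs of radius $r/2$ are disjoint and lie in $\mathcal W\cup\mathcal U$. Consequently
$$|\mathcal W|\le(K+1)|\mathcal B|\le(K+1)\Big[\,|\mathcal U|+\frac Cr\big(|\mathcal W|+|\mathcal U|\big)\Big].$$
Neither $K$ nor $C$ depends on $r$. Taking $r\ge2C(K+1)$ gives $|\mathcal W|\le4(K+1)|\mathcal U|$.

Finally, the discs of radius $1/4$ about four-fat vertices are disjoint and lie in $\mathcal W\cup\mathcal U$. Hence $V\le\lambda t_0$. ∎

### 4.3 Ground states

At zero strain, multiply (3) by $\lambda/2$ and add the second inequality in (1). This eliminates $t_0$, and (6) gives
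$$\frac N{f+t}\le\nu_{\rm ps}-\frac{10}{10+7\lambda}(\nu_{\rm ps}-\nu).$$
This is the strict inequality in (b).

Next, (2), (4) and (6) give
$$\mathcal H_J-e_J(f+t)=\frac{1-5J}5(P-V)+Jt_0\ \ge\ \frac{1-5J}5P+(1+\lambda)(J-J_0)\,t_0 .$$
Both coefficients on the right are positive for $J_0<J<1/5$. The energy per tile therefore tends to $e_J$ exactly when $P$, $t_0$ and $V$ have zero frequency. By Section 3 this is rules 1–3, and (4) then gives SD frequency $\nu$.

The supertilings of [1,6] obey these rules. Their hexagons, boats and stars contain gaps of one, three and five tiles. Each contact spans a $72^\circ$ supertile corner, whose SD overlaps both members of the contact. So $e_J$ is attained.

Henley's packing also has $t_0=0$, so its energy per tile is $e_J-(1-5J)(\nu_{\rm ps}-\nu)<e_J$. This completes (c).

### 4.4 A numerical bound

Only this subsection uses the quasiconvexity of Burkholder's function, established in the recent work on Iwaniec's conjecture [9,10]. For every $\rho>0$ and every compactly supported Lipschitz $u$, with $a=\partial u$ and $b=\bar\partial u$,
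$$\int L\ge0,\qquad L=\begin{cases}|a|^2-|b|^2,&|a|+|b|\le\rho,\\ 2\rho|a|-\rho^2,&\text{otherwise.}\end{cases} \tag{8}$$
Since $L\le2\rho|a|$, smoothing allows $u$ to jump along segments at a cost of $\rho\int|\text{jump}|$. Cutting off a function $u=o(|z|)$ at radius $R$ costs $o(R^2)$. We take $\rho=\tau^{-3}$.

In a 6-cycle of links, closure forces opposite steps to cancel, so three distinct directions $\zeta^k$ occur. If their indices were consecutive, two SD centers would be at distance 1, which is impossible. The cycle is therefore Henley's hexagon. It contains 11 fat and 7 thin tiles, including one free tile and four once-covered thin tiles.

Let $h$ count these hexagons, and put $y=N-2h$. Let $m=2t_2-6h$ count the sides of links that face no hexagon. Every other bounded face of the link graph has at least eight sides, so Euler's formula gives $m\le8y/3$.

Define $u$ as follows.

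- In a hexagon, $u=\hat w$, using the rectangle and the two triangles of Section 3.
- On the rest of each SD, $u$ equals the value of $w$ at its center. Shared thin tiles are split along their long diagonals.
- Elsewhere, $u=w$.

Along a rim edge, $|w-w(\text{center})|$ has mean square $\tau^{-2}-1/6$. The contributions to (8) are therefore bounded as follows.

| object | number | contribution at most |
|---|---|---|
| hexagon | $h$ | $(11-7\tau)\sin36^\circ<-0.1917$ |
| other free tile | $f-5N-h$ | $(2\rho-\rho^2)\sin72^\circ<0.3961$ |
| uncovered tile | $t_0$ | $(2\rho-\rho^2)\sin36^\circ<0.245$ |
| other once-covered tile (two rim edges) | $5y-m$ | $2\rho\sqrt{\tau^{-2}-1/6}<0.2191$ |
| link side facing no hexagon | $m$ | $\rho(\tau^{-2}\sin72^\circ+\frac14)<0.145$ |

The last line accounts for the jump on half a long diagonal and for a possible jump along the link itself. Summing, with $h=(N-y)/2$, gives
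$$2.2744\,N\le0.3961f+0.245\,t_0+1.3894\,y-0.0741\,m .$$
Since $0\le m\le8y/3$, the last three terms total at most $3.6(2t_0+3y-m)$. By (2), this equals $3.6(2t-7N)$. With $f=\tau t$ we obtain
$$\frac N{f+t}\le\frac{0.3961\,\tau^{-1}+7.2\,\tau^{-2}}{27.4744}<0.10902,$$
which completes (b).

## 5 Limits of the method and conclusion

The nonlocality proposed by Henley now holds without any assumption about the connected optimum. Consider a bound on $N$ that is linear in the ten oriented tile counts and valid for all tilings. It applies to the hexagon crystal and the fat crystal in all five orientations. At Penrose tile frequencies it therefore gives at least $\nu_{\rm ps}$, and by (b) it cannot be sharp. The same obstruction applies to $\mathcal H_J$, whose random-tiling ground states are nevertheless determined in (c).

We have not computed $\lambda$, which comes from a compactness step, and the interval in (c) does not reach the original JS rule $J=0$. For that rule the optimum lies between $0.10557$ and $0.10902$. By (4), it equals $\nu$ among zero-strain tilings whose four-fat vertices have zero frequency. The full conjecture is equivalent to $V\le P$ at zero strain.

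A proof of that inequality needs more than a count of uncovered tiles. The periodic tiling with vertex words 2224 and 1333 has three fat tiles and one uncovered thin tile per cell, yet it has $P=V=0$.
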